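\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\title{A short proof of Kumura's theorem on the essential
spectrum of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kumura proved that the essential spectrum of the Laplacian of a complete
$n$-manifold contains $[-(n-1)^2K/4,\infty)$ if the manifold has an end of
infinite weighted volume on which the radial Ricci curvature is at least
$(n-1)K$, $K\le 0$, up to an error that vanishes in a weighted $L^p$ mean,
$p>n/2$. We give a short proof, which integrates one differential
inequality and uses a cutoff of fixed width. We also show that his remaining
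hypothesis, a lower bound for the Laplacian of the distance function, is
unnecessary.
\end{abstract}

\section{Introduction}

On a complete noncompact Riemannian manifold $M$, the Laplacian $\Delta$ has
a unique self-adjoint extension from $C_0^\infty(M)$. A classical problem is
to locate the essential spectrum $\ess(-\Delta)$ of this extension from the
curvature near infinity. The model result is Donnelly's.

\begin{thm}[\cite{d1}]
If the sectional curvatures of an $n$-dimensional Hadamard manifold tend
uniformly to a constant $K\le 0$ at infinity, then
$\ess(-\Delta)=[-(n-1)^2K/4,\infty)$.
\end{thm}

Kumura \cite{k} showed that the essential spectrum still contains this
interval under a one-sided, averaged assumption on the Ricci curvature of an
end. The purpose of this paper is to give a simpler proof of his theorem.

The setting is as follows. Let $M$ be complete, of dimension $n\ge 2$. (For
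$n=1$ an end is a Euclidean half-line and the result is classical.) Let
$U\subset M$ be open with compact smooth boundary, and assume that the outward
normal exponential map of $\partial U$ is a diffeomorphism onto $M-U$. This
gives coordinates $(r,\theta)\in[0,\infty)\times\partial U$ on $M-U$, in which
$r$ is the distance from $\partial U$ and
$dv_M=\sqrt{g}\,dr\,d\theta$.

Fix a constant $K\le 0$ and a $C^2$ function $f:[0,\infty)\to\mathbf{R}$ whose
derivatives $f'$ and $f''$ tend to zero at infinity. Put
$c=(n-1)\sqrt{-K}$ and
\[
 d\mu_f=e^{-cr+f(r)}dv_M,\qquad A(a,b)=\{a<r<b\},\qquad V(t)=\mu_f(A(0,t)).
\]
With the notation $h_\pm=\max\{\pm h,0\}$, the curvature error is
\[
 \rho=\{(n-1)K-\Ric(\partial_r,\partial_r)\}_+ .
\]
The symbol $o(\cdot)$ always refers to $t\to\infty$.

\begin{thm}[{\cite[Theorem 1.2]{k}}]\label{main}
In this setting, assume that
\begin{enumerate}[(i)]
\item $V(t)\to\infty$ as $t\to\infty$;
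\item $\displaystyle\int_{A(0,t)}\rho^p\,d\mu_f=o(V(t))$ for some $p>n/2$;
\item $\Delta r\ge -c_1$ on $M-U$ for some constant $c_1\ge 0$.
\end{enumerate}
Then $\ess(-\Delta)$ contains $[c^2/4,\infty)=[-(n-1)^2K/4,\infty)$.
\end{thm}

The left endpoint is misprinted as $(n-1)^2K$ in the arXiv statement of the
theorem. The interval above is the one obtained in \cite[Lemma 2.2]{k}.

The proof in \cite{k} has five lemmas. It compares $\Delta r$ with a solution
of the model Riccati equation, under the auxiliary condition $f'\le c$, and
deduces a growth estimate for $V$. It then cuts the end into sequences of
annuli of equal measure, proves that their widths diverge, estimates
$\Delta r-c$ on them, and uses them to build slowly varying cutoffs.

We need neither the comparison solution, nor the auxiliary condition, nor the
sequences of annuli. Instead we differentiate the density of $\mu_f$
multiplied by
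\[
 1+\Lambda(\Delta r-c)_+^{2p-1},
\]
where $\Lambda$ is a large constant. After one integration, the boundary term
bounds $V'$ and the interior term bounds both signs of $\Delta r-c$. The bound
on $V'$ says that the outer unit shell of $A(0,t)$ has negligible measure. So
the approximate eigenfunctions may be cut off abruptly, and the derivatives of
the cutoff need not be small.

Several ingredients come from earlier work. The measure $\mu_f$, the
exponential factor of the test functions and the way (iii) is used are
Kumura's. Multiplying the Riccati inequality by a power of the positive part
of the mean curvature error is the device of Petersen and Wei \cite{pw}, which
\cite{k} also uses; see Gallot \cite{g} for a forerunner and Aubry \cite{a}
for a version that retains the boundary term. Lemma \ref{weyl} below is a
criterion of the kind found in \cite{d2,ew,k}. For $K=0$, Wang \cite{w}, Lu
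and Zhou \cite{lz}, and Charalambous and Lu \cite{cl} control the negative
part of $\Delta r$ by Stokes' theorem, and the last two papers do so on large
balls with a fixed core removed, as we do. For $K<0$ there is a related recent
theorem of Mari, Ranieri, Sampaio and Vit\'orio \cite{m}. The curvature bounds
in \cite{w,lz,cl,m} are pointwise, so those results do not cover
Theorem \ref{main}. None of the results just mentioned is used in our proof.

Concerning (iii), Kumura gives two pointwise curvature conditions that imply
it \cite[Proposition 1.1]{k}. A few more lines of the same computation give
the following, which to our knowledge is new.

\begin{prop}\label{extra}
Theorem \ref{main} remains true without assumption (iii).
\end{prop}

\section{Proof}

We deduce Theorem \ref{main} from two lemmas, and afterwards prove
Proposition \ref{extra}. Write
\[
 u=\Delta r-c,\qquad w=e^{-cr+f(r)}\sqrt{g},
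\]
so that $d\mu_f=w\,dr\,d\theta$ and
$V'(t)=\int_{\partial U}w(t,\theta)\,d\theta$. The only geometric facts we use
are the formula $\partial_r\sqrt g=(\Delta r)\sqrt g$ and the Riccati
inequality
$\partial_r\Delta r+(\Delta r)^2/(n-1)\le-\Ric(\partial_r,\partial_r)$.
Since $-\Ric(\partial_r,\partial_r)\le\rho+c^2/(n-1)$, they give
\begin{equation}\label{ode}
 \partial_r w=(u+f')\,w,\qquad
 \partial_r u\le\rho-\frac{u(u+2c)}{n-1}.
\end{equation}
We also note that, under (i), every continuous function $b$ on $[0,\infty)$
tending to zero at infinity satisfies
\begin{equation}\label{mean}
 \int_{A(0,t)}|b(r)|\,d\mu_f=o(V(t)),
\end{equation}
because the integral is at most $V(R)\sup|b|+V(t)\sup_{[R,\infty)}|b|$ for
every $R>0$. Below, $C$ denotes constants independent of $t$.

\begin{lem}\label{weyl}
Assume (i). If $V'(t)$ and $\int_{A(0,t)}u^2\,d\mu_f$ are both $o(V(t))$, then
$[c^2/4,\infty)\subset\ess(-\Delta)$.
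\end{lem}

\begin{proof}
Since $V$ is increasing,
\begin{equation}\label{shell}
 V(t)-V(t-1)\le\max_{[t-1,t]}V'=o(V(t)).
\end{equation}
Fix a smooth $\chi:\mathbf{R}\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and
$1$ on $[1,\infty)$. For $t>2$ and $\lambda=c^2/4+k^2$, $k\in\mathbf{R}$, put
\[
 \eta_t(r)=\chi(r)\chi(t-r),\qquad
 \Phi(r)=ikr+\frac{f(r)-cr}{2},\qquad
 \phi_t=\eta_t(r)e^{\Phi(r)}\in C^2_0(M).
\]
On functions of $r$ we have $\Delta=\partial_r^2+(c+u)\partial_r$, so
\[
 (\Delta+\lambda)\phi_t=\Big\{\eta_t''+(2ik+f')\eta_t'
 +\Big(\frac{f''}{2}+ikf'+\frac{(f')^2}{4}\Big)\eta_t
 +(\eta_t'+\Phi'\eta_t)u\Big\}e^{\Phi}.
\]
Here $f'$, $\Phi'$, $\eta_t'$, $\eta_t''$ are bounded independently of $t$, and
the last two vanish outside $[0,1]\cup[t-1,t]$. Moreover
$|e^\Phi|^2dv_M=d\mu_f$. Therefore, in $L^2(M)$,
\[
 \|(\Delta+\lambda)\phi_t\|^2\le C\Big\{V(1)+V(t)-V(t-1)
 +\int_{A(0,t)}\big(|f'|^2+|f''|^2+u^2\big)\,d\mu_f\Big\}.
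\]
This is $o(V(t))$ by (i), \eqref{mean}, \eqref{shell} and the hypothesis on
$u$, whereas
\[
 \|\phi_t\|^2\ge V(t-1)-V(1)=(1-o(1))V(t).
\]
Hence $\Delta+\lambda$ has no bounded inverse. Thus $[c^2/4,\infty)$ lies in
the spectrum of $-\Delta$. As this interval has no isolated points, it lies in
the essential spectrum.
\end{proof}

The next lemma supplies all the estimates at once.

\begin{lem}\label{key}
Assumptions (i) and (ii) imply
\[
 V'(t)+\int_{A(0,t)}(u_-+u_+^2)\,d\mu_f=o(V(t)).
\]
\end{lem}

\begin{proof}
Put $q=2p-1$ and $2\gamma=q/(n-1)-1$. The condition $p>n/2$ means that
$\gamma>0$; it also gives $p>1$ and $q>1$. Let $E=\rho^p+|f'|^{2p}$. By
Young's inequality there is $C_0=C_0(n,p)$ such that
\begin{equation}\label{young}
 q\rho\,s^{2p-2}+|f'|\,s^{2p-1}\le\gamma s^{2p}+C_0E\qquad(s\ge0).
\end{equation}
The function $u_+^q$ is $C^1$, and $u(u+2c)\ge u^2$ where $u>0$. So
\eqref{ode} and \eqref{young} give
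\[
 \partial_r(u_+^qw)
 \le\big(q\rho\,u_+^{2p-2}+|f'|\,u_+^{2p-1}-2\gamma u_+^{2p}\big)w
 \le\big(C_0E-\gamma u_+^{2p}\big)w .
\]
Let $\varepsilon>0$. Since $2p>2$, we can choose $\Lambda>0$ such that
$s+s^2\le\varepsilon+\Lambda\gamma s^{2p}$ for all $s\ge0$. Adding $\Lambda$
times the last display to $\partial_rw=(u_+-u_-+f')w$, we obtain
\begin{equation}\label{one}
 \partial_r\big[(1+\Lambda u_+^q)\,w\big]+(u_-+u_+^2)\,w
 \le(\varepsilon+|f'|+\Lambda C_0E)\,w .
\end{equation}
Integrate over $[0,t]\times\partial U$. The boundary term at $r=t$ is at least
$V'(t)$, and the one at $r=0$ is a constant $C_\varepsilon$. Hence
\[
 V'(t)+\int_{A(0,t)}(u_-+u_+^2)\,d\mu_f
 \le\varepsilon V(t)+C_\varepsilon
 +\int_{A(0,t)}(|f'|+\Lambda C_0E)\,d\mu_f .
\]
For fixed $\varepsilon$, the last two terms are $o(V(t))$ by (i), (ii) and
\eqref{mean}. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

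\begin{proof}[Proof of Theorem \ref{main}]
By (iii), $u^2\le u_+^2+(c+c_1)u_-$. So Lemma \ref{key} verifies the
hypotheses of Lemma \ref{weyl}.
\end{proof}

\begin{rem}
The condition $f'\le c$ of \cite[Lemma 2.3]{k} can be arranged by moving
$\partial U$ outward when $K<0$, but not, for example, when $K=0$ and
$f(t)=\sqrt{1+t}$. The proof above treats all $K\le0$ and all admissible $f$
alike.
\end{rem}

It remains to remove (iii).

\begin{proof}[Proof of Proposition \ref{extra}]
Neither lemma uses (iii), so we only need to show that
$\int_{A(0,t)}u_-^2\,d\mu_f=o(V(t))$. Put $z=(u+2c)_-$. If $u_->4c+2$, then
$z\ge u_-/2>1$. Hence, everywhere,
\[
 u_-^2\le(4c+2)u_-+4z^{2p}.
\]
By Lemma \ref{key} and (i), it is therefore enough to prove that
$\int_{A(1,t)}z^{2p}\,d\mu_f=o(V(t))$.

Where $z>0$ we have $u=-(z+2c)$, and \eqref{ode} becomes
\[
 -\partial_rw=(z+2c-f')\,w,\qquad
 -\partial_rz\le\rho-\frac{z(z+2c)}{n-1}.
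\]
With $q,\gamma,E,C_0$ as in Lemma \ref{key}, it follows from \eqref{young}
that
\[
 -\partial_r(z^qw)
 \le\big(q\rho\,z^{2p-2}+|f'|\,z^{2p-1}-2\gamma z^q(z+2c)\big)w
 \le\big(C_0E-\gamma z^{2p}\big)w .
\]
This also holds where $z=0$, since there the left side vanishes. Multiply by
$\eta^{2p}$, where $\eta=\eta_{t+1}$ is the cutoff from Lemma \ref{weyl}, and
integrate by parts:
\[
 \gamma\int(\eta z)^{2p}\,d\mu_f
 \le C_0\int_{A(0,t+1)}E\,d\mu_f+2p\int|\eta'|(\eta z)^{2p-1}\,d\mu_f .
\]
By Young's inequality,
$2p|\eta'|(\eta z)^{2p-1}\le\frac{\gamma}{2}(\eta z)^{2p}+C|\eta'|^{2p}$.
Absorbing the first of these terms on the left, we get
\[
 \int_{A(1,t)}z^{2p}\,d\mu_f
 \le C\Big\{\int_{A(0,t+1)}E\,d\mu_f+V(1)+V(t+1)-V(t)\Big\}.
\]
Lemma \ref{key} gives $V'=o(V)$, so \eqref{shell} holds. By (i), (ii),
\eqref{mean} and \eqref{shell}, the right side is $o(V(t+1))=o(V(t))$, as
required.
\end{proof}

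\end{document}
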